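\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Tx}{\textnormal{Tx}}
\newcommand{\Rx}{\textnormal{Rx}}
\newcommand{\kT}{\kappa_{\Tx}}
\newcommand{\kR}{\kappa_{\Rx}}
\newcommand{\muT}{\mu_{\Tx}}
\newcommand{\muR}{\mu_{\Rx}}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rr}{\mathsf{r}^{\rightarrow}}
\newcommand{\rl}{\mathsf{r}^{\leftarrow}}
\newcommand{\tr}{\mathsf{t}^{\rightarrow}}
\newcommand{\tl}{\mathsf{t}^{\leftarrow}}

\begin{document}
\title{\huge Conferencing in Wyner's Asymmetric Interference Network:\\ The Capacity Region to Within a Constant Gap}
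\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Wyner's soft-handoff network with $K$ users, in which neighbouring transmitters and neighbouring receivers confer over rate-limited links for a limited number of rounds. Its per-user multiplexing gain (MG) is known in the limit of many users when the conferencing links on each side are identical. We determine the entire capacity region to within a constant gap, for every $K$, all numbers of rounds and arbitrary capacities of the individual conferencing links. The gap never depends on the power or on the conferencing parameters. If the cross gains are all weak or all strong, in particular if they are equal, it does not depend on the gains either and is at most $14K^2$ bits per user.

Two exact results follow: the MG region of every finite network with arbitrary nonzero gains, and a formula for the per-user generalised degrees of freedom at every interference exponent. The formula shows that, with large conferencing prelogs, finitely many rounds match full cooperation unless the interference exponent equals one.
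\end{abstract}

\section{Introduction}

We ask which rate tuples an interference network can support when its transmitters and its receivers cooperate over separate links, with a bound on the rate of each link and on the number of rounds. The bound on the rounds models a latency constraint, and it limits how far information can travel through the network.

Conferencing was introduced by Willems \cite{willems} for the multi-access channel. The capacity region of the two-user Gaussian interference channel is known to within a constant gap without conferencing \cite{etw}, with conferencing receivers \cite{wtrx}, and with conferencing transmitters \cite{wttx}; see also \cite{bagheri} for the Z-channel. For the $K$-user cyclic soft-handoff network without conferencing, Zhou and Yu \cite{zhouyu} found the capacity region to within two bits when all cross links are weak, and exactly when all are strong.

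For Wyner's soft-handoff model \cite{wyner,hanly} with cooperation on both sides, the known results concern the multiplexing gain (MG). Lapidoth, Levy, Shamai and Wigger \cite{llsw} found the sum MG when each transmitter knows the messages, and each receiver the outputs, of a fixed number of neighbours. Wigger, Timo and Shamai \cite{wts16} considered rate-limited links with a limited number of rounds and bounded the per-user MG as $K\to\infty$. In the journal version \cite{wts17} they determined it exactly. Nikbakht, Wigger and Shamai \cite{nws} studied the trade-off between the per-user MGs of two traffic classes with different delay constraints.

The per-user MG is a single number. It averages over the users, it presumes identical conferencing links, and it does not register the strength of the interference. In this paper we remove these three restrictions from the result of \cite{wts16,wts17}. We obtain:
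\begin{itemize}
\item a polyhedron that approximates the capacity region to within a constant gap, for every $K$, all conferencing capacities and all numbers of rounds (Theorem~\ref{thm:main});
\item the exact MG region for arbitrary nonzero cross gains (Corollary~\ref{cor:mg}); and
\item the exact per-user generalised degrees of freedom (GDoF) for all interference exponents, prelogs and numbers of rounds (Theorem~\ref{thm:gdof}).
\end{itemize}
To our knowledge all three are new. The last contains the per-user MG of \cite{wts17} and the W-curve of \cite{etw,zhouyu} as special cases. Our gap grows quadratically with $K$, and it depends on the gains if weak and strong cross links are mixed.

The scheme of \cite{wts16} silences transmitters periodically. In ours, each transmitter restricts its signal to a subspace and each receiver discards a subspace of its observation. The subspaces are chosen so that the remaining channel is invertible and the corner blocks of its inverse have small rank. We then show that the conferencing links can implement any such inverse. The scheme is designed for the deterministic model of Avestimehr, Diggavi and Tse \cite{adt}, and it is carried over to the Gaussian channel with layered linear codes in the manner of \cite{bpt,ng}. The use of corner ranks to measure what must cross a cut is familiar from time-varying systems \cite{dewilde}, and our factorisation of the inverse is modelled on products of Bruhat cells \cite{fz}. The converse is a successive reconstruction argument of the kind used in \cite{llsw,sa}, applied to the digits of the inputs as in \cite{breslertse}.

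\subsection{Notation}
Logarithms are binary. We write $a^+:=\max\{a,0\}$, and $(\bR-\Delta)^+$ for the tuple with entries $(R_k-\Delta)^+$. The interval $(b,a]$ is empty if $a\le b$. The symbol $|\cdot|$ denotes the size of a finite set or the length of a union of real intervals. A minimum over the empty set is $+\infty$. Transmitter $k$ and receiver $k$ are abbreviated Tx~$k$ and Rx~$k$. We twice use the bound
\begin{equation}\label{eq:count}
\big|\{z\in\mathbb Z^n:\|z\|_1\le nT\}\big|\le 2^n\binom{\lfloor nT\rfloor+n}{n}\le\big(2\mathrm e(T+1)\big)^n .
\end{equation}

\subsection{Organisation of Paper}
Section~\ref{sec:setup} gives the model and Section~\ref{sec:results} the results. The direct part of Theorem~\ref{thm:main} is proved in Section~\ref{sec:ach} and the Appendix, its converse in Section~\ref{sec:conv}, and Theorem~\ref{thm:gdof} in Section~\ref{sec:gdof}.

\section{Problem Setup}\label{sec:setup}

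\subsection{Channel Model and Power Constraint}
There are $K\ge2$ users. Over a block of $n$ channel uses, Rx~$k$ observes
\begin{equation}
Y_k^n=X_k^n+\alpha_kX_{k-1}^n+Z_k^n ,
\end{equation}
where $X_0^n=0$, the gains $\alpha_2,\dots,\alpha_K$ are nonzero reals, and the noise samples are independent standard Gaussians. The inputs satisfy $\|X_k^n\|_2^2\le nP$, where $P\ge1$. The messages $M_1,\dots,M_K$ are independent. Message $M_k$ is uniform on $\{1,\dots,\lfloor2^{nR_k}\rfloor\}$, is given to Tx~$k$ and is wanted by Rx~$k$.

\subsection{Conferencing Phases}
The transmitters first confer for $\kT\ge0$ rounds. In round $q$, Tx~$k$ sends each neighbour $k'=k\pm1$ a conferencing message of rate $w^{(q)}_{\Tx,k\to k'}$, computed from $M_k$ and from what it received in earlier rounds. After the last round it computes $X_k^n$ from $M_k$ and everything it has received.

Once the outputs have been observed, the receivers confer in the same way for $\kR\ge0$ rounds, at rates $w^{(q)}_{\Rx,k\to k'}$ and with $Y_k^n$ in place of $M_k$. Then Rx~$k$ computes its estimate $\hat M_k$. Each directed conferencing link has its own budget:
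\begin{equation}\label{eq:budget}
\sum_{q=1}^{\kT}w^{(q)}_{\Tx,k\to k'}\le C_{\Tx,k\to k'},\qquad
\sum_{q=1}^{\kR}w^{(q)}_{\Rx,k\to k'}\le C_{\Rx,k\to k'} .
\end{equation}
We call a nonnegative $w$ satisfying \eqref{eq:budget} an \emph{allocation}. This is the model of \cite{wts16} with link-dependent budgets.

\subsection{Capacity Region, MG Region and Per-User GDoF}
The \emph{capacity region} $\s C$ is the closure of the set of tuples $\bR=(R_1,\dots,R_K)$ for which the probability of a decoding error can be made to vanish as $n\to\infty$.

Suppose that each budget is a fixed \emph{prelog} times $\frac12\log P$ and that the gains are fixed. The \emph{MG region} is the limit of $\s C/(\frac12\log P)$ as $P\to\infty$. Scaling the budgets with $\frac12\log(1+P)$, as in \cite{wts16}, gives the same limit. Indeed, time-sharing with silence shows that multiplying all budgets by a factor larger than one enlarges $\s C$ by at most that factor.

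Suppose next that all Tx-links have prelog $\muT$, that all Rx-links have prelog $\muR$, and that $\alpha_k^2P=P^\gamma$ for all $k$, where $\gamma\ge0$ is the \emph{interference exponent}. The \emph{per-user GDoF} is
\begin{equation}
\mathsf S(\gamma):=\lim_{K\to\infty}\ \lim_{P\to\infty}\ \frac{\max_{\bR\in\s C}\sum_kR_k}{K\cdot\frac12\log P}.
\end{equation}
The existence of these limits is part of our results. A side with no rounds is assigned prelog zero.

\section{Main Results}\label{sec:results}

\subsection{The Approximating Region}

\subsubsection{Levels}
Put $\lambda_1:=1$ and $\lambda_k:=-\lambda_{k-1}/\alpha_k$, so that
\begin{equation}\label{eq:norm}
\lambda_kY_k^n=\lambda_kX_k^n-\lambda_{k-1}X_{k-1}^n+\lambda_kZ_k^n .
\end{equation}
On a logarithmic scale the noise at Rx~$k$ now lies at level $\log|\lambda_k|$. Fix any \emph{monotone} real sequence $b_1,\dots,b_K$ to approximate these levels, and let
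\begin{equation}\label{eq:levels}
a_k:=b_k+\tfrac12\log P,\qquad \delta:=\max_k\big|b_k-\log|\lambda_k|\big| .
\end{equation}
If $|\alpha_k|\le1$ for all $k$, or $|\alpha_k|\ge1$ for all $k$, we can take $b_k=\log|\lambda_k|$, and then $\delta=0$.

\subsubsection{Edges, Zones and Runs}
The wireless connections form the path Rx~1, Tx~1, Rx~2, \dots, Tx~$K$. We number its \emph{edges} $1,\dots,2K-1$. The \emph{direct} edge $2k-1$ joins Tx~$k$ to Rx~$k$, and the \emph{cross} edge $2k$ joins Tx~$k$ to Rx~$k+1$. An edge joining Tx~$j$ to Rx~$i$ \emph{carries} the levels in $(b_i,a_j]$.

A \emph{zone} $\s J$ is a set of consecutive edges. The edges of $\s J$ that carry level $\ell$ form a set $\s J_\ell$, which is again consecutive by monotonicity. The \emph{run} $(i,j)$ is the zone between Rx~$i$ and Tx~$j$, so the runs are the zones of odd size. A run has the type of its end edges: it is \emph{direct} if $i\le j$ and \emph{cross} if $i>j$.

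\subsubsection{Cuts}
For $1\le g\le K-1$, \emph{position} $g$ lies between users $g$ and $g+1$. A \emph{rightward Rx-cut} from position $g$ to position $g'$ is a sequence of positions $g\le g_0\le g_1\le\dots\le g_{\kR}\le g'$. In each round $q$ with $g_q=g_{q-1}$, it \emph{charges} the conferencing message that crosses position $g_q$ from left to right. Let $\rr(g,g')$ be the least total rate charged by such a cut. Define $\rl(g,g')$ likewise, with the inequalities reversed and with right-to-left messages. Define $\tr$ and $\tl$ in the same way for the transmitters.

Put $D_k:=R_1+\dots+R_k$. The \emph{cost} of the run $(i,j)$ is
\begin{equation}\label{eq:cost}
c(i,j):=\begin{cases}
\displaystyle\min_{g,g'}\ \rr(i,g)+(D_g-D_{g'})^++\tr(g',j-1), & i\le j,\\[6pt]
\displaystyle\min_{g,g'}\ \rl(i-1,g)+(D_{g'}-D_g)^++\tl(g',j), & i>j,
\end{cases}
\end{equation}
where $g$ and $g'$ range over the positions. To interpret it, imagine that the decoded messages are encoded again. Then $c(i,j)$ is the rate of a set of conferencing messages and source messages that separates $Y_i^n$ from $X_j^n$.

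Let $\s F$ be a family, possibly empty, of runs of one type contained in a zone $\s J$, and let $c(\s F)$ be the sum of their costs. Put $\chi_\ell:=1$ if $\s J_\ell$ is a run of that type and contains a member of $\s F$, and $\chi_\ell:=0$ otherwise. Define
\begin{equation}\label{eq:omega}
\omega(\s J):=\min_{\s F}\bigg\{c(\s F)+\int\Big(\big\lceil|\s J_\ell|/2\big\rceil-\chi_\ell\Big)\,\mathrm d\ell\bigg\}.
\end{equation}

\begin{remark}\label{rem:mono}
For any nonnegative costs, shrinking a zone does not increase $\omega$. To see this, delete an end edge of $\s J$ together with the members of $\s F$ that contain it. At a level not carried by this edge, the integrand is unchanged. At a level that it carries, $\chi_\ell$ can drop from 1 to 0 only if $|\s J_\ell|$ was odd, and then $\lceil|\s J_\ell|/2\rceil$ drops as well.
\end{remark}

\begin{definition}\label{def:R}
The region $\s R$ consists of all $\bR\ge0$ for which there are an allocation $w$ and \emph{loads} $e_1,\dots,e_{2K-1}\ge0$ with sum $D_K$ that satisfy the following conditions. Let $x_k$ be the total load on the edges at Tx~$1,\dots,k$, and $y_k$ the total load on the edges at Rx~$1,\dots,k$. For all positions $g,g'$,
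\begin{equation}\label{eq:C1}
-\rl(g,g')\le y_g-D_{g'}\le\rr(g,g'),\qquad
-\tl(g',g)\le D_{g'}-x_g\le\tr(g',g),
\end{equation}
and for all zones $\s J$,
\begin{equation}\label{eq:C2}
\sum_{l\in\s J}e_l\le\omega(\s J).
\end{equation}
\end{definition}

Once the minima are expanded, these are finitely many linear inequalities in $(\bR,w,e)$. Hence $\s R$ is a polyhedron.

\subsection{Capacity Region to Within a Constant Gap}

\begin{theorem}\label{thm:main}
Let $\Delta:=(14+4\delta)K^2$. For all $K\ge2$, $P\ge1$, nonzero gains, budgets and numbers of rounds,
\begin{align}
\bR\in\s R\ &\Longrightarrow\ (\bR-\Delta)^+\in\s C,\label{eq:direct}\\
\bR\in\s C\ &\Longrightarrow\ (\bR-\Delta)^+\in\s R.\label{eq:converse}
\end{align}
In particular, if all $|\alpha_k|\le1$ or all $|\alpha_k|\ge1$, the capacity region is determined to within $14K^2$ bits per user.
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:ach} and~\ref{sec:conv}.
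\end{IEEEproof}

\subsection{Per-User GDoF}
Let $\kappa:=\kT+\kR$. Form a list of $\kT$ copies of $\muT/\kT$ and $\kR$ copies of $\muR/\kR$. For $s\ge1$, let $c_s$ be the sum of its $(\kappa+1-s)^+$ smallest entries. For $s\ge0$, let
\begin{equation}
h_s:=\big(\gamma-(s-1)|1-\gamma|\big)^+ .
\end{equation}

\begin{theorem}\label{thm:gdof}
For all $\gamma\ge0$, all prelogs and all numbers of rounds,
\begin{equation}\label{eq:gdof}
\mathsf S(\gamma)=\max\{1,\gamma\}-\max_{s,q\in\{1,2,\dots\}}\ \max\left\{\frac{h_s-c_s-c_q}{s+q},\ \frac{h_s-h_{s+q}-c_s}{q}\right\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gdof}.
\end{IEEEproof}

\subsection{Discussion and Corollaries to Theorems~\ref{thm:main} and~\ref{thm:gdof}}

\begin{corollary}[MG region]\label{cor:mg}
For every $K\ge2$ and all nonzero gains, the MG region is given by Definition~\ref{def:R}, with the prelogs as budgets and with \eqref{eq:C2} replaced by
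\begin{equation}\label{eq:mg}
e_l+e_{l+1}\le1\quad(1\le l\le 2K-2),\qquad
\sum_{l\in\sigma}e_l\le\frac{|\sigma|-1}{2}+c(\sigma)\quad\text{for every run }\sigma .
\end{equation}
\end{corollary}
\begin{IEEEproof}
Take all $b_k=0$. Then $\Delta$ does not depend on $P$, and after division by $\frac12\log P$ every edge carries $(0,1]$. The inequalities \eqref{eq:mg} are instances of \eqref{eq:C2}. They imply the other instances, because removing a run from a larger run of the same type leaves two zones of even size.
\end{IEEEproof}

\begin{example}
For $K=2$ and $\kT,\kR\ge1$, eliminating the loads shows that the MG region consists of the pairs $(d_1,d_2)\ge0$ with
\begin{gather*}
d_1\le1+\min\{\mu_{\Tx,1\to2},\mu_{\Rx,2\to1}\},\qquad d_2\le1+\min\{\mu_{\Tx,2\to1},\mu_{\Rx,1\to2}\},\\
d_1+d_2\le\min\{2,\ 1+\mu_{\Tx,1\to2}+\mu_{\Rx,1\to2}\},
\end{gather*}
where the $\mu$'s are the four prelogs. One user can exceed MG one by borrowing the antennas of the other.
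\end{example}

By Corollary~\ref{cor:mg}, the per-user MG for arbitrary fixed gains is $\mathsf S(1)$. At $\gamma=1$ all $h_s$ equal one. The second fraction in \eqref{eq:gdof} is then nonpositive, and the first is a weighted mean of its values at $(s,s)$ and $(q,q)$. Since $c_s$ is piecewise linear in $s$, only its break points matter, and
\begin{equation*}
\mathsf S(1)=\min\left\{\frac{1+2\muT+2\muR}{2},\ \frac{2\kT+1+2\muR}{2\kT+2},\ \frac{2\kR+1+2\muT}{2\kR+2},\ \frac{2\kappa+1}{2\kappa+2}\right\}.
\end{equation*}
This is the lower bound of \cite{wts16}, so we recover the per-user MG determined in \cite{wts17}.

\begin{corollary}[Large prelogs]\label{cor:large}
Suppose that $\muT\ge\gamma\kT$ and $\muR\ge\gamma\kR$, and put $h:=(\gamma-\kappa|1-\gamma|)^+$. Then
\begin{equation}\label{eq:large}
\mathsf S(\gamma)=\max\{1,\gamma\}-\max\left\{\frac{h}{2\kappa+2},\ \min\{h,|1-\gamma|\}\right\}.
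\end{equation}
The full-cooperation value $\max\{1,\gamma\}$ is attained if and only if $\kappa|1-\gamma|\ge\gamma$.
\end{corollary}
\begin{IEEEproof}
Here $c_s\ge\gamma=h_1$ for $s\le\kappa$, and $c_s=0$ for $s>\kappa$. So the first fraction in \eqref{eq:gdof} is largest at $s=q=\kappa+1$, and the second at $s=\kappa+1$, $q=1$.
\end{IEEEproof}

For $\kappa=0$, \eqref{eq:large} is the W-curve. The corollary also delimits a conclusion of \cite{wts16}, namely that every further round helps when the prelogs are large. This holds at $\gamma=1$ only. For any other exponent, $\lceil\gamma/|1-\gamma|\rceil$ rounds in total are enough.

\section{Proof of the Direct Part of Theorem~\ref{thm:main}}\label{sec:ach}

\subsection{Overview}
Until Section~\ref{sec:overall} we assume that $a_k,b_k,R_k,w$ and $e$ are integers, and levels are integers exceeding $\min_k b_k$. Let $p$ be a prime and $\F$ the algebraic closure of $\F_p$. In the \emph{linear network}, Tx~$k$ sends a vector $\bx_k$ over $\F$ that is indexed by the levels and vanishes above $a_k$. Rx~$k$ observes $\Pi_k(\bx_k-\bx_{k-1})$, where $\bx_0=0$ and $\Pi_k$ sets the coordinates at levels $\le b_k$ to zero.

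A \emph{reduction} consists of a subspace of the inputs of each transmitter and a quotient space of the outputs of each receiver, such that the induced map $H$ from all inputs to all outputs is invertible. Consider the block of $H^{-1}$ that maps the outputs of Rx~$1,\dots,i$ to the inputs of Tx~$j,\dots,K$ if $i\le j$, and the outputs of Rx~$i,\dots,K$ to the inputs of Tx~$1,\dots,j$ if $i>j$. We denote its rank by $\rho(i,j)$.

\begin{proposition}\label{prop:select}
Let $(a_k)$ and $(b_k)$ be both nondecreasing or both nonincreasing, with $a_k\ge b_k$. Give the runs arbitrary costs in $\{0,1,\dots,\infty\}$, and let the loads satisfy \eqref{eq:C2}. Then there is a reduction of dimension $x_k-x_{k-1}$ at Tx~$k$ and $y_k-y_{k-1}$ at Rx~$k$ such that $\rho(i,j)\le c(i,j)$ for all $i,j$.
\end{proposition}

\begin{proposition}\label{prop:conf}
Let $(\bR,w,e)$ satisfy Definition~\ref{def:R}, and take a reduction as in Proposition~\ref{prop:select} for the costs \eqref{eq:cost}. Then a linear scheme conveys $R_k$ symbols from Tx~$k$ to Rx~$k$, for all $k$, in one use of the linear network. The number of symbols in each conferencing message is at most the corresponding entry of $w$.
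\end{proposition}

\subsection{Rewriting the Zone Constraints}\label{sec:rewrite}

It suffices to prove Proposition~\ref{prop:select} for nondecreasing sequences. In the other case, append a Tx~$0$ with $a_0=a_1$ and an Rx~$K+1$ with $b_{K+1}=b_K$. Give the two new edges load zero, and give the runs containing them cost $\infty$. By Remark~\ref{rem:mono}, \eqref{eq:C2} still holds. Now read the path backwards, pair Tx~$k$ with Rx~$k+1$, and change the signs of the outputs. This \emph{reflection} is a linear network with nondecreasing levels in which the two types of runs are exchanged. A reduction of it with the stated dimensions has dimension zero at the new nodes, so it is a reduction of the original network.

Assume therefore that the levels are nondecreasing. Put $\s L_k:=(b_k,a_k]$ and
\begin{equation}
A_k:=\sum_{k'\le k}|\s L_{k'}|-x_k,\qquad B_k:=\sum_{k'\le k}|\s L_{k'}|-y_k .
\end{equation}
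These count the dimensions to be given up by the first $k$ transmitters and the first $k$ receivers. For a family $\s F$ of direct runs, let $\Lambda:=\bigcup_{(i,j)\in\s F}(b_j,a_i]$.

\begin{lemma}\label{lem:rewrite}
Condition \eqref{eq:C2} is equivalent to the following inequalities. Here $u\le v$ in \eqref{eq:a}, $u<v$ in the others, and $\s F$ is any family of direct runs in the indicated zone.
\begin{subequations}\label{eq:five}
\begin{align}
B_v-A_{u-1}&\ge|\Lambda|-c(\s F) &&\text{(Rx $u$ to Tx $v$)},\label{eq:a}\\
A_{v-1}-A_{u-1}&\ge|\Lambda\cap(-\infty,b_v]|-c(\s F) &&\text{(Rx $u$ to Rx $v$)},\label{eq:b}\\
B_v-B_u&\ge|\Lambda\cap(a_u,\infty)|-c(\s F) &&\text{(Tx $u$ to Tx $v$)},\label{eq:c}\\
A_{v-1}-B_u&\ge|\Lambda\cap(a_u,b_v]|-(a_u-b_v)^+-c(\s F) &&\text{(Tx $u$ to Rx $v$)},\label{eq:d}\\
B_u-A_{v-1}&\le c(v,u).\label{eq:e}
\end{align}
\end{subequations}
\end{lemma}
\begin{IEEEproof}
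A level carried by a cross edge is carried by both adjacent direct edges. Hence $\s J_\ell$ can end in a cross edge only at an end of $\s J$. It follows that $\lceil|\s J_\ell|/2\rceil$ is the number of direct edges in $\s J_\ell$, with one exception. If $\s J$ goes from Tx~$u$ to Rx~$v$ and $\ell\in(b_v,a_u]$, it is larger by one.

For a family of direct runs, $\chi_\ell=1$ exactly when $\ell\in\Lambda$ and $\ell$ is not carried by a cross edge at an end of $\s J$. For $\ell\in\Lambda$, the latter means that $\ell>a_u$ if $\s J$ starts at Tx~$u$, and that $\ell\le b_v$ if $\s J$ ends at Rx~$v$. The four kinds of zones have loads $y_v-x_{u-1}$, $x_{v-1}-x_{u-1}$, $y_v-y_u$ and $x_{v-1}-y_u$. Substitution gives \eqref{eq:a}--\eqref{eq:d}. With $\s F=\emptyset$, these inequalities, together with $A_0=B_0=0$ and $A_K=B_K$, show that $(A_k)$ and $(B_k)$ are nondecreasing.

A family of cross runs can have $\chi_\ell=1$ only if $\s J_\ell=\s J$ is a cross run $(v,u)$. The constraint then reads $B_u-A_{v-1}\le c(\s F)$. This includes \eqref{eq:e}, and by monotonicity it follows from \eqref{eq:e} for any member of $\s F$.
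\end{IEEEproof}

Since the loads are nonnegative, we also have
\begin{equation}\label{eq:AB}
A_k\le B_k\le A_{k-1}+|\s L_k| .
\end{equation}

\subsection{Choosing the Signal Spaces: Proof of Proposition~\ref{prop:select}}

We construct linear functionals $\varphi_t$ (the \emph{checks}) and vectors $\psi_t$, both indexed by the levels in $(b_1,a_K]$, for $t=1,\dots,A_K$. Check $\varphi_t$ will be imposed by Tx~$m(t)$, and the direction $\psi_t$ will be discarded by Rx~$s(t)$, where
\begin{equation*}
m(t):=\min\{k:A_k\ge t\},\qquad s(t):=\min\{k:B_k\ge t\}\le m(t).
\end{equation*}

\subsubsection{Supports of the Checks}
Level $\ell$ will take part in the first $U(\ell)$ checks. Call $(i,j,\ell)$ a \emph{demand} if $i\le j$ and $b_j+c(i,j)<\ell\le a_i$. Put $U(b_1):=0$. For $\ell=b_1+1,\dots,a_K$, let $U(\ell)$ be the largest of the following numbers: $U(\ell-1)$; the numbers $B_u-(a_u-\ell)$ with $\ell\in\s L_u$; and, for all demands $(i,j,\ell)$, the numbers
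\begin{equation*}
G(i,j,\ell):=\max\{A_{i-1},U(b_j)\}+\ell-b_j-c(i,j).
\end{equation*}

\begin{lemma}\label{lem:U}
For every $v$, we have (i) $U(b_v)\le A_{v-1}$, and (ii) $G(i,v,\ell)\le B_v$ for every demand $(i,v,\ell)$.
\end{lemma}
\begin{IEEEproof}
Unwind the recursion. Apart from the trivial case $U(b_v)=0$, the left-hand side has the form
\begin{equation*}
S+\sum_{r=1}^{m}\big(\ell_r-b_{j_r}-c(i_r,j_r)\big),
\end{equation*}
where the $(i_r,j_r,\ell_r)$ are demands with $\ell_r\le b_{j_{r+1}}$. So the intervals $I_r:=(b_{j_r},\ell_r]$ are disjoint and $j_1<\dots<j_m$. In (i) we have $\ell_r\le b_v$, and hence $j_r<v$, for all $r$. In (ii) we have $j_m=v$. There are two possibilities for the starting value $S$.

The first is $S=A_{u-1}$ with $u=i_1$. Let $\s F$ consist of the runs $(i_r,j_r)$ with $i_r\ge u$. If $i_r<u$, then $I_r\subseteq(b_{j_1},a_{i_1}]$. Thus $\Lambda$ contains every $I_r$. Now \eqref{eq:b} gives (i) and \eqref{eq:a} gives (ii).

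The second is $S=B_u-(a_u-\ell_0)$, where $\ell_0\in\s L_u$, $\ell_0\le b_v$, and all $I_r$ lie above $\ell_0$; here $m=0$ is allowed. Then $u<v$. Let $\s F$ consist of the runs with $i_r>u$. The set $\Lambda$ contains all levels of $\bigcup_rI_r$ above $a_u$. The remaining levels of this union number at most $a_u-\ell_0$, and in case (i) at most $a_u-\ell_0-(a_u-b_v)^+$. Now \eqref{eq:d} gives (i) and \eqref{eq:c} gives (ii).
\end{IEEEproof}

Let the coefficient of $\varphi_t$ at level $\ell$ be zero if $t>U(\ell)$. By Lemma~\ref{lem:U}(i),
\begin{equation}\label{eq:vanish}
\varphi_t=\varphi_t\Pi_k\qquad\text{whenever }t>A_{k-1},\text{ that is, whenever }k\le m(t).
\end{equation}
We choose the other coefficients so that the following hold.
\begin{itemize}
\item[(P1)] For each $k$, the checks with $A_{k-1}<t\le B_k$ are linearly independent on the levels $\s L_k$.
\item[(P2)] For each demand $(i,j,a_i)$, the $a_i-b_j-c(i,j)$ checks with $\max\{A_{i-1},U(b_j)\}<t\le G(i,j,a_i)$ are linearly independent on the levels $(b_j,a_i]$.
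\end{itemize}
For (P1), match check $B_k-r$ with level $a_k-r$, for $0\le r<B_k-A_{k-1}$; this level lies in $\s L_k$ by \eqref{eq:AB}. For (P2), match check $G(i,j,\ell)$ with level $\ell$. By the definition of $U$, all matched coefficients are free. Each property therefore follows from the nonvanishing of a minor that is a nonzero polynomial in the free coefficients. Since $\F$ is infinite, all these minors can be made nonzero at once.

\subsubsection{The Discarded Directions}
Let
\begin{equation*}
\s E_i(t):=\big\{\bz:\ \bz\text{ vanishes above }a_i,\ \ \varphi_{t'}(\bz)=0\text{ for }A_{i-1}<t'\le t\big\}.
\end{equation*}
These spaces increase with $i$. The checks in (P2) involve no level $\le b_j$, and their indices lie in $(A_{i-1},B_j]$ by Lemma~\ref{lem:U}(ii). Hence
\begin{equation}\label{eq:dimE}
\dim\Pi_j\s E_i(B_j)\le c(i,j)\qquad(i\le j).
\end{equation}
(If $(i,j,a_i)$ is not a demand, this holds because $a_i-b_j\le c(i,j)$.)

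We have $A_{s(t)-1}<t\le B_{s(t)}$, so by (P1) the check $\varphi_t$ is nonzero on $\s E_{s(t)}(t-1)$. Take the \emph{smallest} $i$ for which $\varphi_t$ is nonzero on $\s E_i(t-1)$, and choose $\psi_t$ in that space with $\varphi_t(\psi_t)=1$. Then $\psi_t\in\s E_{s(t)}(t-1)$. In other words, $\psi_t$ vanishes above $a_{s(t)}$, and
\begin{equation}\label{eq:tri}
\varphi_{t'}(\psi_t)=0\qquad\text{if }t'<t\text{ and }m(t')\ge s(t).
\end{equation}
The minimal choice also gives, for every $i$,
\begin{equation}\label{eq:proj}
\bz\in\s E_i(t-1)\ \Longrightarrow\ \bz-\varphi_t(\bz)\psi_t\in\s E_i(t),
\end{equation}
because $\varphi_t(\bz)\neq0$ forces $\psi_t\in\s E_i(t-1)$.

\subsubsection{The Reduction and Its Inverse}
Tx~$k$ uses the vectors supported on $\s L_k$ that satisfy the checks with $m(t)=k$. Rx~$k$, whose output is supported on $\s L_k$, works modulo the vectors $\Pi_k\psi_t$ with $s(t)=k$. The checks of Tx~$k$ are independent by (P1). The vectors of Rx~$k$ are independent because, by \eqref{eq:vanish} and \eqref{eq:tri}, the matrix $(\varphi_{t'}(\Pi_k\psi_t))_{s(t')=s(t)=k}$ is triangular with unit diagonal. So the dimensions are as required, and both totals equal $\sum_le_l$.

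Let $\by_k$, supported on $\s L_k$, represent a desired output at Rx~$k$. For scalars $u_t$, put
\begin{equation}\label{eq:inverse}
\bx_k:=\Pi_k\Big(\sum_{k'\le k}\by_{k'}+\sum_{t\le B_k}u_t\psi_t\Big).
\end{equation}
Then $\bx_k$ is supported on $\s L_k$, and $\Pi_k(\bx_k-\bx_{k-1})$ equals $\by_k$ modulo the discarded directions. By \eqref{eq:vanish} and \eqref{eq:tri}, the condition $\varphi_t(\bx_{m(t)})=0$ reads
\begin{equation}\label{eq:u}
u_t=-\varphi_t\Big(\sum_{k\le m(t)}\by_k+\sum_{t'<t}u_{t'}\psi_{t'}\Big).
\end{equation}
These equations can be solved in the order of $t$. Thus $H$ is onto, hence invertible, and \eqref{eq:inverse}--\eqref{eq:u} describe $H^{-1}$.

\subsubsection{Ranks}
Let $j<i$, and suppose that $\by_k=0$ for $k<i$. By \eqref{eq:u}, $u_t=0$ for $t\le A_{i-1}$. So $\bx_1,\dots,\bx_j$ are determined by the $u_t$ with $A_{i-1}<t\le B_j$. By \eqref{eq:e}, $\rho(i,j)\le(B_j-A_{i-1})^+\le c(i,j)$.

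Let $i\le j$, and suppose that $\by_k=0$ for $k>i$. Put $\bz_t:=\sum_k\by_k+\sum_{t'\le t}u_{t'}\psi_{t'}$. At $t=A_{i-1}$ this vector vanishes above $a_i$, so it lies in $\s E_i(t)$. For larger $t$ we have $m(t)\ge i$, and \eqref{eq:u} becomes
\begin{equation*}
\bz_t=\bz_{t-1}-\varphi_t(\bz_{t-1})\psi_t .
\end{equation*}
By \eqref{eq:proj}, $\bz_{B_j}\in\s E_i(B_j)$. For $t>B_j$, the same recursion and \eqref{eq:vanish} show that $\Pi_j\bz_t$ is a linear function of $\Pi_j\bz_{t-1}$. Hence all the inputs $\bx_k=\Pi_k\bz_{B_k}$ with $k\ge j$ are linear functions of $\Pi_j\bz_{B_j}$. By \eqref{eq:dimE}, $\rho(i,j)\le c(i,j)$. This proves Proposition~\ref{prop:select}.

\subsection{Tx- and Rx-Conferencing: Proof of Proposition~\ref{prop:conf}}

Let $V$ be the space of all input tuples of the reduction; it has dimension $D_K$. Let $\s X_k\subseteq V^*$ consist of the functionals of the input of Tx~$k$, and $\s Y_k\subseteq V^*$ of the functionals of the reduced output of Rx~$k$. Then $V^*=\bigoplus_k\s X_k=\bigoplus_k\s Y_k$. Write $\s X_{\ge k}:=\bigoplus_{k'\ge k}\s X_{k'}$, and so on. The form of the channel gives
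\begin{equation}\label{eq:bidiag}
\s Y_k\subseteq\s X_{k-1}+\s X_k .
\end{equation}
We look for a third decomposition $V^*=\bigoplus_k\s M_k$, which will define the messages.

\subsubsection{Routing Tokens}
Any two chains of subspaces have a common adapted basis. Choose a basis of $V^*$ such that each $\s X_{\ge k}$ and each $\s Y_{\ge k}$ is spanned by a subset of it, and call its elements \emph{rightward tokens}. The \emph{origin} of a token $f$ is the largest $k$ with $f\in\s Y_{\ge k}$. Its \emph{destination} is the largest $k$ with $f\in\s X_{\ge k}$. Place each token at its origin and move the tokens in three stages, always giving priority to larger destinations.
\begin{enumerate}
\item In each round $q=1,\dots,\kR$, each user $k<K$ passes $w^{(q)}_{\Rx,k\to k+1}$ tokens to user $k+1$, or all its tokens if it has fewer.
\item For $k=K,\dots,1$ in turn, user $k$ becomes the \emph{owner} of $R_k$ of its tokens, or of all if it has fewer, and hands the rest to user $k-1$. This stage is only bookkeeping.
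\item Starting from their owners, the tokens move as in stage 1, now for $\kT$ rounds and with the Tx-rates.
\end{enumerate}
We claim that user $k$ owns exactly $R_k$ tokens and that every token ends at or beyond its destination.

Fix $j$ and count only the tokens with destination at least $j$; the others never displace them. Let $N_g$ be the number of these tokens at users $\le g$, so that $N_K=D_K-x_{j-1}$. The initial value of $N_i$ is
\begin{equation*}
N_i^0=\dim\s X_{\ge j}-\dim(\s X_{\ge j}\cap\s Y_{>i}).
\end{equation*}
This equals $\rho(i,j)$ if $i\le j$. By \eqref{eq:bidiag}, it equals $y_i-x_{j-1}$ if $i\ge j$. A round in which $w$ tokens may cross position $g$ replaces $N_g$ by $\max\{N_{g-1},N_g-w\}$. In stage 2, the number of tokens not owned by users $k,\dots,K$ obeys $N^2_{k-1}=\max\{N^1_{k-1},N^2_k-R_k\}$, where superscripts indicate the stage just completed. Iterating these recursions gives
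\begin{align*}
N^1_g&\le\max_i\big(N_i^0-\rr(i,g)\big)^+ &&(1\le g<K),\\
N^2_{g'}&=\max_{g'\le g\le K}\big(N^1_g-D_g+D_{g'}\big) &&(0\le g'<K),\\
N^3_{j-1}&\le\max_{g'}\big(N^2_{g'}-\tr(g',j-1)\big)^+ &&(j\ge2).
\end{align*}
For $j=1$, \eqref{eq:C1} gives $N^1_g\le D_g$, so $N^2_0=0$. Thus all $D_K$ tokens find an owner, and user $k$ owns exactly $R_k$ of them. For $j\ge2$, we have $N^3_{j-1}=0$ provided that, for all positions $i$ and $g'\le g$,
\begin{equation*}
D_{g'}-x_{j-1}\le\tr(g',j-1)\quad\text{and}\quad N_i^0\le\rr(i,g)+D_g-D_{g'}+\tr(g',j-1).
\end{equation*}
The first inequality is part of \eqref{eq:C1}. The second follows from $\rho(i,j)\le c(i,j)$ if $i\le j$, and it is the sum of two inequalities in \eqref{eq:C1} if $i\ge j$. This proves the claim.

Define and route \emph{leftward tokens} in the mirror-image way, using the chains $\s X_{\le k}$ and $\s Y_{\le k}$. The initial number of tokens with destination $\le j$ at users $\ge i$ is $\rho(i,j)$ if $i>j$. By \eqref{eq:bidiag}, it is $x_j-y_{i-1}$ if $i\le j$. The same argument, with the other two inequalities of \eqref{eq:C1}, proves the mirrored claim.

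\subsubsection{Making the Two Directions Compatible}
Let $\s M^{\rightarrow}_{\ge k}$ be the span of the rightward tokens with owner $\ge k$, and $\s M^{\leftarrow}_{\le k}$ the span of the leftward tokens with owner $\le k$. We show that the tokens can be chosen so that
\begin{equation}\label{eq:transv}
V^*=\s M^{\leftarrow}_{\le k}\oplus\s M^{\rightarrow}_{\ge k+1}\qquad\text{for all }k.
\end{equation}
Let $\s A^{\rightarrow}$ be the algebra of endomorphisms of $V^*$ that preserve all $\s X_{\ge k}$ and $\s Y_{\ge k}$. Let $\s A^{\leftarrow}$ be the algebra of those that preserve all $\s X_{\le k}$ and $\s Y_{\le k}$. Applying an invertible $T_1\in\s A^{\rightarrow}$ to the rightward tokens and an invertible $T_2\in\s A^{\leftarrow}$ to the leftward tokens leaves origins and destinations unchanged, so the routes remain valid.

Consider the map $f\mapsto f(\bx)f'$, where $\bx\in V$ is nonzero only at Tx~$k$ and $f'\in\s Y_{k'}$. It annihilates all $\s X_l$ with $l\ne k$ and all $\s Y_l$ with $l\notin\{k,k+1\}$. By \eqref{eq:bidiag}, it therefore belongs to $\s A^{\rightarrow}$ if $k'>k$, and to $\s A^{\leftarrow}$ if $k'\le k$. Such maps span all endomorphisms, so
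\begin{equation*}
\s A^{\rightarrow}+\s A^{\leftarrow}=\operatorname{End}(V^*).
\end{equation*}
Consequently the morphism $(T_1,T_2)\mapsto T_2^{-1}T_1$ has surjective differential at the identity, and its image is Zariski dense in $\operatorname{GL}(V^*)$. The dimensions in \eqref{eq:transv} are complementary. So the $T$ for which $T\s M^{\rightarrow}_{\ge k+1}$ is a complement of $\s M^{\leftarrow}_{\le k}$ for all $k$ form a nonempty open set. The image meets this set, and \eqref{eq:transv} can be arranged.

Put $\s M_k:=\s M^{\rightarrow}_{\ge k}\cap\s M^{\leftarrow}_{\le k}$. By \eqref{eq:transv},
\begin{equation*}
\dim\s M_k=R_k,\qquad \s M^{\rightarrow}_{\ge k}=\bigoplus_{l\ge k}\s M_l,\qquad \s M^{\leftarrow}_{\le k}=\bigoplus_{l\le k}\s M_l .
\end{equation*}

\subsubsection{The Protocol}
The message of user $k$ prescribes the values of a basis of $\s M_k$. Together the messages determine a unique $\bx\in V$, which is the tuple to be transmitted.

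For Tx-conferencing, write each $f\in V^*$ as $\sum_lf_l$ with $f_l\in\s M_l$. Tx~$l$ knows $f_l(\bx)$. If $f$ is a rightward token, then $f_l=0$ for all $l$ to the left of its owner. Whenever $f$ moves from user $g$ to user $g+1$ in stage 3, Tx~$g$ sends the symbol $\sum_{l\le g}f_l(\bx)$, which it obtains by adding its own term to the symbol it received. In this way Tx~$k$ learns $\sum_{l<k}f_l(\bx)$ for every rightward token that ends at or beyond user $k$; the sum is zero if the owner is $\ge k$. These tokens span a space containing $\s X_k$. By linearity, Tx~$k$ knows this sum for all $f\in\s X_k$. The leftward tokens similarly give it $\sum_{l>k}f_l(\bx)$. So it knows $f(\bx)$ for all $f\in\s X_k$, that is, its own input.

For Rx-conferencing, write instead $f=\sum_lf_l$ with $f_l\in\s Y_l$, and pass partial sums along the routes of stage 1. A rightward token has no component to the left of its origin. If its owner is $\ge k$, it ends stage 1 at or beyond user $k$. These tokens span a space containing $\s M_k$, and so do the leftward tokens with owner $\le k$. Hence Rx~$k$ obtains $f(\bx)$ for all $f\in\s M_k$, that is, its message.

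Each move of a token costs one symbol, so $w$ is respected. This proves Proposition~\ref{prop:conf}.

\subsection{Analysis of the Overall Scheme}\label{sec:overall}

We return to real parameters. The numbers $a_k$ and $b_k$ divide the levels into at most $2K-1$ bounded intervals $\beta=(\theta,\theta']$, which we call \emph{bands}.

\begin{lemma}\label{lem:emulate}
Let $p\ge\max_\beta2^{|\beta|}$ be prime. With $n$ uses of the Gaussian network and no conferencing, one can emulate the linear network over $\F_p$ that has $\lfloor n(|\beta|-2\delta-7)^+/\log p\rfloor$ levels in each band $\beta$. The probability of failure tends to zero as $n\to\infty$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Let $\bR\in\s R$ and $\varepsilon>0$. For a fixed ordering of the $a_k$ and $b_k$, the conditions on the loads in Definition~\ref{def:R} are homogeneous and linear, with integer coefficients, in $\bR$, $w$, $e$ and the band widths. Rational points are dense in every face of this cone. So there is a rational solution in which every coordinate lies between $1-\varepsilon$ times its original value and that value.

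Clear denominators and apply Propositions~\ref{prop:select} and~\ref{prop:conf}. The scheme has finitely many coefficients, so it is defined over a finite extension of $\F_p$. Regard each symbol as a vector over $\F_p$, and repeat the scheme a number of times proportional to $n$. We obtain an $\F_p$-linear scheme that respects the budgets and uses at most $n|\beta|/\log p$ levels in band $\beta$. Its rates tend to limits of at least $(1-\varepsilon)R_k$.

Run this scheme over the network of Lemma~\ref{lem:emulate}, and replace the symbols on the missing levels by zero. At most
\begin{equation*}
L:=K(2K-1)\big(n(2\delta+7)/\log p+1\big)
\end{equation*}
input symbols are affected. The linear map from the messages to their estimates is thus $I+T$, where $T$ has rank at most $L$. Restrict each user to the intersection of its message space with $\ker T$. Each user loses at most $L$ symbols, and decoding is correct whenever the emulation succeeds. Since $K(2K-1)(2\delta+7)\le\Delta$, letting $n\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:direct}.

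\section{Proof of the Converse to Theorem~\ref{thm:main}}\label{sec:conv}

\subsection{Eliminating the Loads}
Fix $\bR$ and $w$, and let $E_v:=e_1+\dots+e_v$. Then $y_g=E_{2g-1}$ and $x_g=E_{2g}$. Condition \eqref{eq:C1} and the condition on the total load say that $\underline E_v\le E_v\le\overline E_v$. Here both bounds are $0$ at $v=0$, both are $D_K$ at $v=2K-1$, and
\begin{align*}
\overline E_{2g-1}&=\min_{g'}\{D_{g'}+\rr(g,g')\}, & \overline E_{2g}&=\min_{g'}\{D_{g'}+\tl(g',g)\},\\
\underline E_{2g-1}&=\max_{g'}\{D_{g'}-\rl(g,g')\}, & \underline E_{2g}&=\max_{g'}\{D_{g'}-\tr(g',g)\}.
\end{align*}
Write $\omega(u,v)$ for the value of $\omega$ on the zone $\{u+1,\dots,v\}$.

\begin{lemma}\label{lem:chain}
Loads as in Definition~\ref{def:R} exist if, for all $m\ge1$ and $0\le v_0<\dots<v_m\le2K-1$,
\begin{equation}\label{eq:chain}
D_K\le\overline E_{v_0}+\sum_{r=1}^m\omega(v_{r-1},v_r)+\big(D_K-\underline E_{v_m}\big).
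\end{equation}
\end{lemma}
\begin{IEEEproof}
Define $E_v$ as the minimum of $\overline E_{v_0}+\sum_r\omega(v_{r-1},v_r)$ over all increasing sequences with $m\ge0$ and $v_m\ge v$. Then $E_v$ is nondecreasing in $v$ and at most $\overline E_v$.

Let $u<v$. An optimal sequence for $E_u$ either reaches $v$ already or can be extended by $v$. By Remark~\ref{rem:mono}, $E_v\le E_u+\omega(u,v)$, which is \eqref{eq:C2}.

Finally, take an optimal sequence for $E_v$. If $v_0\ge v$, then $E_v\ge\overline E_{v_0}\ge D_{\lceil v/2\rceil}\ge\underline E_v$. Otherwise truncate the sequence at $v$. Remark~\ref{rem:mono} and \eqref{eq:chain} then give $E_v\ge\underline E_v$.
\end{IEEEproof}

Consider now a sequence of codes with rates $\bR$ and vanishing error probability. Along a subsequence their allocations converge to an allocation $w$. Fix $v_0<\dots<v_m$. In every minimum or maximum that enters \eqref{eq:chain}, fix any choice of positions, cuts and families with finite value. The right-hand side becomes $\Omega+\sum_k\eta_kR_k$, where the $\eta_k$ are nonnegative integers and $\Omega\ge0$ collects the conferencing rates and the integrals. We shall prove that
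\begin{equation}\label{eq:goal}
\sum_{k:\,\eta_k=0}R_k\le\Omega+\Delta .
\end{equation}
Then $\bR':=(\bR-\Delta)^+$ satisfies $\sum_{k:\eta_k=0}R'_k\le\Omega$, and hence $\sum_kR_k'\le\Omega+\sum_k\eta_kR_k'$. As the choices were arbitrary, $\bR'$ satisfies \eqref{eq:chain}, and \eqref{eq:converse} follows because $\s R$ is closed.

\subsection{A Genie That Makes the Channel Deterministic}
Divide each entry of $\lambda_kX_k^n$ by $2^{a_k}$ with remainder, and let $O_k\in\mathbb Z^n$ be the quotient. Then go through the bands $\beta=(\theta,\theta']$ below $a_k$ from top to bottom. Divide the current remainder by $2^\theta$, and call the quotient the \emph{digit} $X_{k,\beta}$. Its entries are integers in $[0,2^{|\beta|})$.

An edge at Tx~$k$ that carries $\beta$ \emph{contributes} $X_{k,\beta}$ if it is direct and $-X_{k,\beta}$ if it is cross. By \eqref{eq:norm}, $\lambda_iY_i^n$ is a fixed linear combination of $O_i$, of $O_{i-1}$, of the total contribution to Rx~$i$ in each band, and of
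\begin{equation*}
\tilde Z_i:=\lambda_iZ_i^n+Q_i .
\end{equation*}
Here $Q_i$ is a difference of two remainders. It is a function of $\boldsymbol M:=(M_1,\dots,M_K)$, and its entries are at most $2^{b_i}\le2^\delta|\lambda_i|$ in absolute value.

The genie reveals $\boldsymbol G:=(O_k,\tilde Z_k)_{k=1}^K$. The power constraint gives $\|O_k\|_1\le n(2^\delta+1)$. By \eqref{eq:count} and the capacity formula for the Gaussian channel,
\begin{equation}\label{eq:genie}
I(\boldsymbol M;\boldsymbol G)\le nK\big(\delta+\log(6\mathrm e)\big)+\tfrac{nK}{2}\log(1+4^\delta)\le nK(2\delta+5).
\end{equation}

\subsection{Further Side Information}
We reveal the source messages with $\eta_k>0$ and the conferencing messages charged by the chosen cuts. Next, take one of the $m$ zones $\s J$ and a band $\beta$, and write $\s J_\beta$ and $\chi_\beta$ for the values of $\s J_\ell$ and $\chi_\ell$ on $\beta$. At each receiver touched by $\s J_\beta$, form the \emph{partial sum} of the contributions of the edges in $\s J_\beta$.

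There are $\lceil|\s J_\beta|/2\rceil$ partial sums, unless $\s J_\beta$ has a receiver at both ends. In that case there is one more, but the sums add up to zero and one of them is redundant. We reveal the nonredundant sums, with one exception. If $\chi_\beta=1$, so that $\s J_\beta$ is a run $(i,j)$, we withhold the sum at Rx~$i$ and call the run \emph{pending}. The partial sums of this run add up to $\pm X_{j,\beta}$. The withheld sum can therefore be recovered once $X_j^n$ is known.

Each partial sum takes at most $2^{n(|\beta|+2)}$ values, and at most $(2K-1)^2$ of them are revealed. So the side information $\boldsymbol S$ of this subsection satisfies
\begin{equation}\label{eq:side}
\tfrac1nH(\boldsymbol S)\le\Omega+\sum_{k:\,\eta_k>0}R_k+2(2K-1)^2+o(1).
\end{equation}

\subsection{Reconstructing the Messages}
Consider the computation that starts from the outputs, performs Rx-conferencing, decodes, performs Tx-conferencing on the decoded messages, and encodes. Whenever it produces a revealed conferencing message or the estimate of a revealed source message, overwrite the result with the revealed value. If the original decoders are correct, this computation maps the true outputs to the true messages and the true inputs.

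Suppose that the messages charged by a rightward cut from $g$ to $g'$ are overwritten. Then the data held after round $q$ by users $>g_q$ do not depend on the initial data of users $\le g$. This follows by induction on $q$: either the cut has moved to the right, or the only message that enters this set of users has been overwritten. The mirror statement holds for leftward cuts. Every pending run contains a member of the family chosen for its zone. By \eqref{eq:cost}, the computation therefore has the following properties.
\begin{itemize}
\item[i)] If a direct run $(i,j)$ is pending, the computed $X_j^n,\dots,X_K^n$ do not depend on $Y_1^n,\dots,Y_i^n$.
\item[ii)] If a cross run $(i,j)$ is pending, the computed $X_1^n,\dots,X_j^n$ do not depend on $Y_i^n,\dots,Y_K^n$.
\end{itemize}
The two end terms in \eqref{eq:chain} give two more.
\begin{itemize}
\item[iii)] If $v_0=2g$, the computed $X_1^n,\dots,X_g^n$ depend on no output. If $v_0=2g-1$, no computed source message or input depends on $Y_1^n,\dots,Y_g^n$.
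\item[iv)] If $v_m=2g$, the computed $X_{g+1}^n,\dots,X_K^n$ depend on no output. If $v_m=2g-1$, no computed source message or input depends on $Y_{g+1}^n,\dots,Y_K^n$.
\end{itemize}
By iii) and iv), an edge outside the $m$ zones either leaves a transmitter whose input is known or enters a receiver whose output is not needed. So every needed output can be formed from $(\boldsymbol G,\boldsymbol S)$ as soon as the sums withheld at that receiver have been recovered.

Among the direct runs whose sum is still missing, take one, $(i,j)$, with the largest $i$. By i), $X_j^n$ does not depend on any receiver at which a sum of a direct run is missing. A pending cross run $(i',j')$ belongs to another zone, so it shares no edge with $(i,j)$. If it lies to the left, then $i'\le i$ and i) applies. If it lies to the right, then $j'\ge j$ and ii) applies. In both cases $X_j^n$ does not depend on $Y_{i'}^n$. Hence we can compute $X_j^n$ and recover the sum.

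Repeating this step resolves all direct runs. By ii), the cross runs can then be resolved in increasing order of $i$. At that point all needed outputs are known, and so are the messages.

Thus a function of $(\boldsymbol G,\boldsymbol S)$ equals $\boldsymbol M$ whenever the original decoders are correct. By Fano's inequality, $nD_K\le I(\boldsymbol M;\boldsymbol G)+H(\boldsymbol S)+o(n)$. Since $K(2\delta+5)+2(2K-1)^2\le\Delta$, the bounds \eqref{eq:genie} and \eqref{eq:side} yield \eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:gdof}}\label{sec:gdof}

Apply Theorem~\ref{thm:main} with $\delta=0$, and divide all rates and levels by $\frac12\log P$. The normalised region $\s R$ does not depend on $P$, and the normalised gap tends to zero. Let $\nu:=\max\{1,\gamma\}$ and $\epsilon:=|1-\gamma|$. Let $z$ be the term subtracted in \eqref{eq:gdof}, so that $0\le z\le\nu$, and put $d:=\nu-z$. We must show that the largest $D_K$ in $\s R$ is $Kd+o(K)$.

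Put $\iota:=0$ if $\gamma\le1$. If $\gamma>1$, put $\iota:=1$ and use the reflection of Section~\ref{sec:rewrite} when applying Lemma~\ref{lem:rewrite}. Up to a common shift, the levels in that lemma are then $b_k=k\epsilon$ and $a_k=k\epsilon+\nu$. The \emph{span} of a run is $|i-j|$ in the original labelling. In the labelling of the lemma, a direct run $(i,j)$ has span $s=j-i+\iota$ and satisfies $|(b_j,a_i]|=h_s$. A cross run $(v,u)$ has span $v-u-\iota$. Note also that
\begin{equation}\label{eq:hdiff}
h_s-h_{s+q}=\min\{h_s,q\epsilon\}.
\end{equation}

\subsection{Upper Bound}
We first show that, for any allocation, the runs of one type and of span $s\ge1$ have total cost at most $Kc_s$. Select as many Tx-rounds and Rx-rounds as there are Tx-entries and Rx-entries in the sum defining $c_s$. On each side take the rounds whose rate in the relevant direction, summed over all links, is smallest. These rates add up to at most $Kc_s$. For each run, let the cuts in \eqref{eq:cost}, with $g=g'$, stand still in the selected rounds and advance by one position in the others. They advance at most $s-1$ times, so they are admissible. Different runs charge different messages, which proves the bound.

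Add \eqref{eq:a}, for a single direct run of span $s$, to \eqref{eq:e}, for the cross run of span $q$ that follows it. This shows that $A_{k+s+q}-A_k$ is at least $h_s$ minus the two costs. Summing over $k$ gives
\begin{equation*}
(s+q)(K\nu-D_K)\ge K(h_s-c_s-c_q)-O(1).
\end{equation*}
Next apply \eqref{eq:a} to the whole path, with $\s F$ consisting of every $q$-th direct run of span $s$, omitting any that contain an appended edge. By \eqref{eq:hdiff}, $|\Lambda|\ge(K/q)(h_s-h_{s+q})-O(1)$. Summing over the $q$ possible offsets gives
\begin{equation*}
q(K\nu-D_K)\ge K(h_s-h_{s+q}-c_s)-O(1).
\end{equation*}
Hence $D_K\le Kd+o(K)$.

\subsection{Lower Bound}
Split each budget evenly over the rounds, and give users $2,\dots,K-1$ rate $d$. The rates $R_1$ and $R_K$ do not enter \eqref{eq:cost}. A choice in \eqref{eq:cost} for a run of span $s$ either pays for a source message or moves in at most $s-1$ rounds. So the run costs at least $\tilde c_s:=\min\{c_s,d\}$, where $\tilde c_0:=d$. Let
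\begin{equation*}
\tau:=\max_{s\ge1}\big(h_s-c_s-(s-\iota+1)z\big)^+\in[0,d].
\end{equation*}
Then
\begin{align}
h_s-\tilde c_s&\le\tau+(s-\iota+1)z &&(s\ge\iota),\label{eq:I}\\
h_s-h_{s+q}-\tilde c_s&\le qz &&(s\ge\iota,\ q\ge1),\label{eq:II}\\
\tau&\le\tilde c_q+(q+\iota-1)z &&(q\ge1-\iota).\label{eq:III}
\end{align}
Where $\tilde c=c$, these follow from the definitions of $z$ and $\tau$. Where $\tilde c=d$, they follow from $h_s-d\le z$ and $\tau\le d$.

In the labelling of Lemma~\ref{lem:rewrite}, give the cross edges load $\tau$ and the direct edges load $d-\tau$. Up to a common constant, $A_k=kz$ and $B_k=kz+\tau$. We verify \eqref{eq:five} with the costs $\tilde c$ on the doubly infinite path, which covers all zones of the finite network. Inequality \eqref{eq:e} is \eqref{eq:III}. For the others we may delete from $\s F$ any run that contains another, since this leaves $\Lambda$ unchanged. The runs then satisfy $i_1<\dots<i_m$ and $j_1<\dots<j_m$.

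For \eqref{eq:b}, put $j_{m+1}:=v$, and assign to run $r$ its levels up to $b_{j_{r+1}}$. These pieces cover $\Lambda\cap(-\infty,b_v]$. By \eqref{eq:hdiff} and \eqref{eq:II}, the length of piece $r$ exceeds the cost of run $r$ by at most $(j_{r+1}-j_r)z$. The total is at most $(v-u)z$, as required. Inequality \eqref{eq:c} follows in the same way if we put $i_0:=u$ and assign to run $r$ its levels above $a_{i_{r-1}}$.

For \eqref{eq:a} with $\s F\ne\emptyset$, use the first assignment but bound the last run by \eqref{eq:I}. Alternatively, use the second assignment but bound the first run by \eqref{eq:I}. This gives two upper bounds on $|\Lambda|-\tilde c(\s F)$, namely
\begin{equation*}
\tau+(j_m-i_m+1)z+(j_m-j_1)z\qquad\text{and}\qquad\tau+(j_1-i_1+1)z+(i_m-i_1)z .
\end{equation*}
Their mean is $\tau+(j_m-i_1+1)z\le B_v-A_{u-1}$.

If $\tau=0$, then $B_u=A_u$ and \eqref{eq:d} follows from \eqref{eq:b}. Otherwise let $s$ attain $\tau$, and put $i:=u-s+\iota$, so that $B_u=A_{i-1}+h_s-c_s$. Apply \eqref{eq:b} to the zone from Rx~$i$ to Rx~$v$ and the family $\s F\cup\{(i,u)\}$. The new run costs at most $c_s$, and it contributes length at least $h_s-(a_u-b_v)^+$ below $\min\{a_u,b_v\}$. This gives \eqref{eq:d}.

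It remains to check \eqref{eq:C1}, for which we return to the original labelling. The load on a cross edge is $t=\tau$ if $\iota=0$, and $t=d-\tau$ if $\iota=1$. We have $t\le c_1=\muT+\muR$, by \eqref{eq:III} with $q=1$ in the first case and by \eqref{eq:I} with $s=1$ in the second. Write $t=t_1+t_2$ with $0\le t_1\le\muT$ and $0\le t_2\le\muR$. Put $R_1:=d-t_1$ and $R_K:=d-t_2$. The loads then add up to $D_K=Kd-t$, and at every position
\begin{equation*}
x_g-D_g=t_1,\qquad D_g-y_g=t_2 .
\end{equation*}
So \eqref{eq:C1} holds for $g=g'$. It holds for $g\ne g'$ because $t_1,t_2\le d$. Hence $\bR\in\s R$, and Theorem~\ref{thm:gdof} is proved.

\section{Summary and Conclusion}

We have approximated the capacity region of Wyner's soft-handoff network with conferencing by an explicit polyhedron. The approximation gives the exact MG region of every finite network and the exact per-user GDoF. The proof separates two tasks. The signal spaces are chosen so that the inverse channel has small corner ranks, and the conferencing links then implement that inverse whenever these ranks do not exceed the corresponding cuts.

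Two questions remain open. We do not know whether the gap per user can be made independent of $K$, as it can without conferencing \cite{zhouyu}. Also, when weak and strong cross links are mixed, our gap grows with the distance $\delta$ of $(\log|\lambda_k|)$ from a monotone sequence. For such networks we obtain a gap that is uniform in the power and in the conferencing parameters, but not in the gains.

\appendix[Proof of Lemma~\ref{lem:emulate}]

We use only the bands with $|\beta|>2\delta+7$. For such a band $\beta=(\theta,\theta']$, put $Q_\beta:=2^{\lfloor\theta'\rfloor}$. These numbers are distinct powers of two. All transmitters use the same linear code of length $n$ over $\F_p$ for band $\beta$; it is specified below. If $\theta'\le a_k$, Tx~$k$ encodes its symbols for this band linearly into a codeword $\mathbf c_{k,\beta}\in\{0,\dots,p-1\}^n$. Otherwise $\mathbf c_{k,\beta}:=0$. It transmits
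\begin{equation*}
X_k^n=\frac{2^{-\delta-1}}{\lambda_k}\sum_\beta\frac{Q_\beta}{p}\,\mathbf c_{k,\beta}.
\end{equation*}
Each entry is at most $2^{a_k-\delta}/|\lambda_k|\le\sqrt P$ in absolute value. By \eqref{eq:norm}, Rx~$k$ has
\begin{equation*}
2^{\delta+1}\lambda_kY_k^n=\sum_\beta\frac{Q_\beta}{p}\,(\mathbf c_{k,\beta}-\mathbf c_{k-1,\beta})+2^{\delta+1}\lambda_kZ_k^n .
\end{equation*}
It decodes the codewords $\mathbf c_{k,\beta}-\mathbf c_{k-1,\beta}\bmod p$ for the bands above $b_k$, from top to bottom.

Suppose that the bands above $\beta$ have been decoded and their codewords subtracted. Each of these bands leaves an integer multiple of its own $Q_{\beta'}$, and hence of $Q_\beta$. The receiver multiplies by $p/Q_\beta$, rounds, and reduces modulo $p$. It obtains the wanted codeword plus an integer error vector.

The lower bands contribute at most $2^{\theta+1}$ to each entry before scaling, and the noise is multiplied by at most $2^{\theta+2\delta+1}$. Moreover, $Q_\beta\ge2^{\theta'-1}$. Put $T:=p\,2^{2\delta-|\beta|}\ge1$. With probability tending to one, $\|Z_k^n\|_1\le n$ for all $k$. On this event the error vector has $\ell_1$-norm at most $n(8T+\frac12)$. By \eqref{eq:count}, the differences of two such vectors number at most
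\begin{equation*}
\big(2\mathrm e(16T+2)\big)^n\le(2^7T)^n=p^n2^{-n(|\beta|-2\delta-7)} .
\end{equation*}
A uniformly chosen subspace of $\F_p^n$ of dimension $r$ contains a given nonzero vector with probability at most $p^{r-n}$. By the union bound, for $r=\lfloor n(|\beta|-2\delta-7)/\log p\rfloor$ some subspace contains none of the differences that are nonzero modulo $p$. We take this subspace as the code. It corrects all the error vectors above. By linearity, the decoded codeword encodes the difference of the symbols of Tx~$k$ and Tx~$k-1$, which is the output of the linear network.

\end{document}
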